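# The height distribution of the KPZ equation with sharp wedge initial condition: guaranteed accuracy at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-point height distribution of the Kardar-Parisi-Zhang equation with sharp wedge initial condition is known exactly. Its numerical evaluations, however, come without error bounds and break down at short times. We prove that the distribution function and the density can be computed to accuracy $\varepsilon$ in $O(\log^9(1/\varepsilon))$ operations, uniformly over the entire crossover $0<t<\infty$. One ingredient is a finite determinant with elementary entries, whose error bound stays uniform as $t\to\infty$. The other is an expansion around the Gaussian, proved to all orders, with optimal truncation error at most $\exp(-c/\sqrt t)$. We also show that the oscillations in the usual Gumbel convolution formula grow at least like $\exp(c/\sqrt t)$ as $t\to0$.

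## I. Introduction

Experiments on droplets growing in a turbulent liquid crystal resolve the full probability distribution of the interface height [1]. The basic model for such growth is the Kardar-Parisi-Zhang (KPZ) equation [2],
$$\partial_th=\tfrac12(\partial_xh)^2+\tfrac12\partial_x^2h+\eta ,$$
with $\eta$ a normalized space-time white noise. A droplet corresponds to the Cole-Hopf solution with sharp wedge initial condition, $e^{h(x,0)}=\delta(x)$. We set
$$\gamma=(t/2)^{1/3},\qquad \sigma=(\pi t/4)^{1/4},\qquad \tau=\sqrt{2\pi t}=\sqrt8\,\sigma^2,$$
and define two amplitudes by
$$h(0,t)+\frac t{24}=\gamma\,\xi_t=-\log\tau+\sigma\,\zeta_t .\tag{1}$$
As $t\to\infty$, $\xi_t$ converges to the GUE Tracy-Widom law. As $t\to0$, $\zeta_t$ converges to a standard Gaussian [3]. In between, $F_t(s)=\mathrm{Prob}(\xi_t<s)$ is given by [3–6]
$$F_t(s)=1-\int_{\mathbb R}du\,\exp\big(-e^{\gamma(s-u)}\big)\,g_t(u),\tag{2}$$
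where $g_t$ is a difference of two Fredholm determinants.

Prolhac and Spohn [7] evaluated (2) for $0.25\le t\le20000$ with Bornemann's quadrature [8], and found their discretization inadequate at shorter times. The left tail was later reached with 150 quadrature points and 150-digit arithmetic [9], and by importance sampling of a lattice polymer [10]. These computations carry no error bound, and the convergence theorem of [8] has constants that depend on the kernel, hence on $t$. At short times, the first cumulants were expanded in [5]. The large deviation function was found in [11], and a large deviation principle was proved in [12]. Higher orders were obtained in [13,14] as formal series without remainder estimates. To our knowledge, no method has been shown to work uniformly in $t$.

Our main goal is to provide one. Let $\omega_t=\zeta_t$ for $t\le1$ and $\omega_t=\xi_t$ for $t>1$, so that $\omega_t$ fluctuates on the scale 1 at all times. An *operation* is an arithmetic operation, a comparison, or an evaluation of $\exp$, $\log$ or $\operatorname{erf}$. Throughout, $c,C,t_0$ are positive absolute constants that may change from line to line.

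**Theorem 1.** *There is an algorithm which, given $t>0$, $x\in\mathbb R$ and $L\ge1$, returns $\mathrm{Prob}(\omega_t<x)$ and the density of $\omega_t$ at $x$, both with absolute error at most $e^{-L}$, in at most $CL^9$ operations.*

At short times the algorithm rests on the following expansion. Let $\Phi$ be the standard Gaussian distribution function, and let $f_t$ be the density of $\zeta_t$.

**Theorem 2.** *Let $P_j$ be the polynomials defined by (11) and (14) below, and set*
$$\Phi_J(y)=\sum_{j<J}\sigma^jP_j(-\partial_y)\Phi(y),\qquad y=\frac{e^{\sigma x}-1}{\sigma}.$$
*For all $t\le t_0$, $J\ge1$ and $x\in\mathbb R$,*
$$\big|\mathrm{Prob}(\zeta_t<x)-\Phi_J(y)\big|+\big|f_t(x)-e^{\sigma x}\Phi_J'(y)\big|\le\big(C\sigma\sqrt J\big)^J .\tag{3}$$
*In particular, a suitable $J$ of order $t^{-1/2}$ gives an error at most $\exp(-c/\sqrt t)$.*

The last result shows that the cancellations in (2) are intrinsic to that formula and do not come from its discretization.

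**Theorem 3.** *For $t\le t_0$, $\int|g_t(u)|\,du\ge\exp(c/\sqrt t)$.*

The determinants are treated in Section II. Section III covers short times and proves Theorems 2 and 3. Section IV covers all remaining times and completes the proof of Theorem 1.

## II. Numerical evaluation of the generating function

Let $Y=e^{\gamma\xi_t}$. Let $(a_j)$ be the Airy point process, with kernel $K$ and density $\rho(a)=K(a,a)$. In the form given in [15, Theorem 2.1 and its proof], the exact solution reads, for $u\ge0$,
$$\mathbb E\,e^{-uY}=\mathbb E\prod_j\frac1{1+ue^{\gamma a_j}}=\det(1-M_u)_{L^2(\mathbb R_+)},\tag{4}$$
$$M_u(x,x')=\int_{\mathbb R}da\,\frac{ue^{\gamma a}}{1+ue^{\gamma a}}\,\mathrm{Ai}(x+a)\,\mathrm{Ai}(x'+a).$$
Equivalently, $Y$ has the law of $\sum_jE_je^{\gamma a_j}$, with $E_j$ independent standard exponentials [16]. All moments of $Y$ are finite and continuous in $t$ [15].

We use the standard bounds $\rho(a)\le C(1+\max(-a,0))^{1/2}$ and $\int_{-r}^\infty\rho\ge cr^{3/2}$ for $r\ge0$. For bounded $\phi\ge-1$ with $\int|\phi|\rho<\infty$, we also have
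$$\mathbb E\prod_j(1+\phi(a_j))=\det(1+K\phi K)\le\exp\int\phi\rho ,\tag{5}$$
because $K$ is a projection and $1+K\phi K\ge0$.

Define $q(s)=\mathbb E\exp(-e^{-\gamma s}Y)$ and $\Gamma=1+1/\gamma$. The product in (4) continues $q$ analytically to $|\operatorname{Im}s|<\pi/\gamma$, with (5) providing locally uniform integrable majorants.

**Lemma 1.** *For $|\operatorname{Im}s|\le3\pi/(4\gamma)$, with $r=-\operatorname{Re}s$ and $r_+=\max(r,0)$,*
$$|q(s)|+|q'(s)|\le\exp\big(C\Gamma^{3/2}-c\,r_+^{3/2}\big).$$

*Proof.* Put $\lambda=e^{\gamma(a-s)}$. Since $|\arg\lambda|\le3\pi/4$, we have $|1+\lambda|\ge(1+|\lambda|)/3$. Let $m(a)=|1+\lambda|^{-1}$ and $m_1(a)=|\partial_s(1+\lambda)^{-1}|$. Then
$$m+m_1-1\le-\mathbf 1_{a>-r}+(3+9\gamma)e^{-\gamma|a+r|}.$$
The product rule gives $|q|+|q'|\le\mathbb E\prod_j(m+m_1)(a_j)$, since the additional terms on the right are nonnegative. By (5), the logarithm of this bound is at most $-cr_+^{3/2}+C\Gamma(\Gamma+r_+)^{1/2}$. Young's inequality finishes the proof. ∎

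We discretize a contour form of the kernel, of the kind used in [17]. It needs neither Airy functions nor an inner quadrature. For $R\ge\Gamma$ and $\Lambda\ge1$, set
$$\delta=\frac1{6R},\qquad b=\frac\delta\Lambda,\qquad n=\big\lceil4(\Lambda/\delta)^{3/2}\big\rceil .$$
With $z=\delta+iy$ and $z'=\delta+iy'$, define
$$A(y,y')=\frac{e^{(z^3+z'^3)/6-s(z+z')}}{2\gamma\sin\big(\pi(z+z')/\gamma\big)},\qquad B(y,y')=\frac{e^{(z^3+z'^3)/6}}{2\pi(z+z')} .\tag{6}$$
Let $\hat A$ and $\hat B$ be the matrices with entries $bA(jb,kb)$ and $bB(jb,kb)$, $|j|,|k|\le n$. Set $q_n(s)=\det(1-\hat A\hat B)$.

**Lemma 2.** *For $\operatorname{Re}s\ge-R$ and $|\operatorname{Im}s|\le3\pi/(4\gamma)$,*
$$|q(s)-q_n(s)|+|q'(s)-q_n'(s)|\le\exp\big(CR^{3/2}-\Lambda\big).$$

*Proof.* For real $s$, insert $\mathrm{Ai}(x)=\frac1{2\pi}\int dy\,e^{z^3/3-xz}$ into $M_u$ with $u=e^{-\gamma s}$, and use
$$\int_{\mathbb R}\frac{e^{-ap}\,da}{1+e^{-\gamma(a-s)}}=\frac{\pi e^{-sp}}{\gamma\sin(\pi p/\gamma)},\qquad0<\operatorname{Re}p<\gamma .$$
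This gives $M_u=UAU^T$, with the Hilbert-Schmidt kernel $U(x,y)=(2\pi)^{-1/2}e^{z^3/6-xz}$. Since $U^TU=B$, we obtain $q(s)=\det(1-AB)$ on $L^2(\mathbb R)$. The estimates below show that this identity continues $q$ analytically to the region
$$\operatorname{Re}s\ge-R-\delta,\qquad|\operatorname{Im}s|\le3\pi/(4\gamma)+\delta ,$$
in which we now work.

Shift $y$ and $y'$ by imaginary parts of modulus at most $\delta/2$. Then $p=z+z'$ satisfies $\delta\le\operatorname{Re}p\le3\delta\le\gamma/2$. From $|\sin(\alpha+i\beta)|^2=\sin^2\alpha+\sinh^2\beta$ we get
$$\big|\gamma\sin(\pi p/\gamma)\big|^{-1}\le C|p|^{-1}e^{-3\pi|\operatorname{Im}p|/(4\gamma)} .$$
Moreover $|e^{z^3/6}|\le Ce^{-\delta y^2/4}$ and $\delta|y|\le\delta y^2/8+2\delta$. Hence each of the kernels $T=A,B$ satisfies, on all these shifted lines,
$$|T|\le\frac{C\,e^{-\delta(y^2+y'^2)/8}}{\delta+|y+y'|},\qquad\|T\|_2\le CR^{3/4}.\tag{7}$$
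Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The constants do not depend on $\gamma$.

We compare the operators with the matrices by sinc interpolation [18]. Let $\mathcal I:\ell^2(\mathbb Z)\to L^2(\mathbb R)$ be the isometry which sends the $j$-th basis vector to $b^{-1/2}\operatorname{sinc}(\pi(y/b-j))$. Let $T_b$ be the infinite matrix $(bT(jb,kb))$, and let $\tilde T$ be the Fourier transform of $T$ in both variables. By Poisson summation, the kernel of $\mathcal IT_b\mathcal I^*$ has Fourier transform
$$\mathbf 1_\Omega(k)\sum_{m\in\mathbb Z^2}\tilde T(k+2\pi m/b),\qquad\Omega=[-\pi/b,\pi/b]^2 .$$
Plancherel's theorem on the shifted lines gives $\|e^{\delta(|k_1|+|k_2|)/2}\tilde T\|_{L^2}\le CR^{3/4}$. Therefore
$$\|T-\mathcal IT_b\mathcal I^*\|_2\le CR^{3/4}\sum_{m\ne0}e^{-\pi\delta(|m_1|+|m_2|)/(2b)}\le CR^{3/4}e^{-\Lambda}.$$
By (7) and $b\le\delta$, deleting the entries with $\max(|j|,|k|)>n$ costs a further $CR^{3/4}e^{-\delta n^2b^2/16}\le CR^{3/4}e^{-\Lambda}$.

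It follows that $AB$ and $\mathcal I\hat A\hat B\mathcal I^*$ have trace norm at most $CR^{3/2}$, and differ by at most $CR^{3/2}e^{-\Lambda}$ in trace norm. The inequality [19]
$$|\det(1-T)-\det(1-T')|\le\|T-T'\|_1\,e^{1+\|T\|_1+\|T'\|_1}$$
now bounds $q-q_n$. Cauchy's estimate on discs of radius $\delta$ bounds its derivative. ∎

## III. Short time behavior

For fixed accuracy, the matrix size in Lemma 2 diverges as $t\to0$, since $R\ge1/\gamma$. We turn instead to the cumulants of $W=\tau Y=e^{\sigma\zeta_t}$. The moments of $W$ grow too fast for its moment series to converge. We will see that the first $O(t^{-1/2})$ of them nevertheless determine the density up to an exponentially small error.

### A. Cumulants

The function $U(r,t)=\partial_r^2\log\mathbb E\exp(-e^{-r}Y)$ solves the cylindrical KdV equation
$$\partial_tU+\tfrac12U\partial_rU+\tfrac1{24}\partial_r^3U+\frac U{2t}=0 .\tag{8}$$
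See [20,14] and, for a proof, [21, Theorem 1.3], whose cylindrical time variable is $t/2$. Le Doussal [14] observed that (8) implies a recursion for the cumulants, with initial values taken from [11]. We justify both and then bound the solution.

Let $\kappa_n$ denote the $n$-th cumulant, and put $d_n(t)=\tau\kappa_n(Y)/n!$. As $r\to\infty$,
$$\tau U\sim\sum_{n\ge1}(-1)^nn^2d_ne^{-nr}.$$
Since the moments of $Y$ are continuous in $t$, this asymptotic expansion is locally uniform in $t$ and may be differentiated in $r$. Multiply (8) by $\tau$, integrate over a time interval and compare coefficients. The result is
$$d_n'=\frac{n^3}{24}d_n+\frac1{4n\tau}\sum_{j=1}^{n-1}j^2(n-j)^2d_jd_{n-j}.\tag{9}$$

To find $d_n(0+)$, expand $M_u\sim\sum_{m\ge1}(-1)^{m-1}u^mG_{m\gamma}$ in trace norm as $u\downarrow0$. Here, as in [15],
$$G_p(x,x')=\int da\,e^{pa}\mathrm{Ai}(x+a)\mathrm{Ai}(x'+a)=\frac{e^{p^3/12-p(x+x')/2-(x-x')^2/(4p)}}{\sqrt{4\pi p}} .\tag{10}$$
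Taking the logarithm of (4) gives
$$d_n=\tau\sum_{\ell=1}^n\frac{(-1)^{\ell-1}}\ell\sum_{\substack{m_1+\dots+m_\ell=n\\ m_i\ge1}}\operatorname{tr}(G_{m_1\gamma}\cdots G_{m_\ell\gamma}).$$
In each trace, substitute $x_1=v/\gamma$ and $x_i=x_1+\sqrt\gamma\,y_i$. The heat kernels in (10) have total integral $(4\pi n\gamma)^{-1/2}$ over $x_2,\dots,x_\ell\in\mathbb R$. The remaining factor, including the restriction $x_i>0$, is at most $C_ne^{-v}$ and tends to $e^{-nv}$ as $\gamma\to0$. By dominated convergence, each trace is asymptotic to $(4\pi n\gamma)^{-1/2}(n\gamma)^{-1}=n^{-3/2}/\tau$. Since $\sum_\ell(-1)^{\ell-1}\binom{n-1}{\ell-1}/\ell=1/n$, we find $d_n(0+)=n^{-5/2}$.

Now set $\theta=\sigma^2$ and $\beta_n=8^{(n-1)/2}d_n$. Then $\kappa_n(W)=n!\,\theta^{n-1}\beta_n(\theta)$, and (9) becomes
$$\frac{d\beta_n}{d\theta}=\frac{n^3\theta}{3\pi}\beta_n+\frac2{\pi n}\sum_{j=1}^{n-1}j^2(n-j)^2\beta_j\beta_{n-j},\qquad\beta_n(0)=\frac{8^{(n-1)/2}}{n^{5/2}} .\tag{11}$$

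**Lemma 3.** *Each $\beta_n$ is entire in $\theta$, with nonnegative Taylor coefficients. There is an absolute constant $C_0$ such that*
$$|\beta_n(\theta)|\le C_0^n\qquad\text{whenever }n|\theta|\le1.\tag{12}$$

*Proof.* The first claim follows by induction from (11), so it suffices to prove (12) for $\theta\ge0$. Put $c_n=n^2e^{-n^3\theta^2/(6\pi)}\beta_n$. Since $j^3+(n-j)^3\le n^3$,
$$c_n'\le\frac{2n}\pi\sum_{j=1}^{n-1}c_jc_{n-j}.$$
We have $c_n(0)\le8^n/n^2$ and $\sum_jj^{-2}(n-j)^{-2}\le2\pi^2/(3n^2)$. As $4\pi/3<5$, induction gives $c_n\le8^ne^{5n\theta}/n^2$. This implies (12). ∎

### B. Expansion around the Gaussian

Let $X=(W-1)/\sigma$ and $\chi(k)=\mathbb E\,e^{ikX}$. For $M\ge2$, define
$$S_M(k,z)=ik\,\frac{\beta_1(z^2)-1}z+\sum_{n=2}^M(ik)^nz^{n-2}\beta_n(z^2).\tag{13}$$
At $z=\sigma$, this is the cumulant series of $X$ truncated at order $M$. At $z=0$ it equals $-k^2/2$. The polynomials of Theorem 2 are defined by the formal identity in $z$
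$$e^{S_\infty(k,z)}=e^{-k^2/2}\sum_{j\ge0}z^jP_j(ik).\tag{14}$$
Only $S_{J+1}$ enters $P_0,\dots,P_{J-1}$, and $\deg P_j\le3j$. The first polynomials are
$$P_0=1,\qquad P_1(v)=\frac{8v^3}{9\sqrt3},\qquad P_2(v)=\frac{v^2}\pi+\frac{v^4}{\sqrt2}+\frac{32v^6}{243}.$$
As a check on the normalization, expanding $\log W$ gives the leading third cumulant $\sigma^4(6\beta_3(0)-3)=\gamma^3\pi\big(\frac8{3\sqrt3}-\frac32\big)$ for $h$, in agreement with [5,7].

*Proof of Theorem 2.* The argument is in the spirit of the method of cumulants [22]. By Lemma 3, there is a small absolute constant $\alpha\le1/(2C_0)$ with the following property. For complex $k,z$ with $M|z|^2\le1$ and $|z|(1+|k|)\le\alpha$,
$$|S_M(k,z)+k^2/2|\le C|z|(1+|k|)^3\le(1+|k|)^2/8 .\tag{15}$$
If in addition $|\operatorname{Im}k|\le1$, then
$$|e^{S_M(k,z)}|\le Ce^{-|k|^2/4}.\tag{16}$$

Let $N$ be the largest even integer not exceeding $\sigma^{-2}$. Set $k_1=\alpha/(2\sigma)$ and $k_0=e^{-3}k_1$, and take $t_0$ so small that $k_0\ge1$. Write
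$$\psi(k)=e^{S_N(k,\sigma)},\qquad\chi_J(k)=e^{-k^2/2}\sum_{j<J}\sigma^jP_j(ik).$$

*Step 1: $\chi$ is close to $\psi$ for $|k|\le k_0$.* By (15), $|\psi|\le e^{k_1^2}\le e^N$ on the circle $|k|=k_1$. The $n$-th Taylor coefficient of $\psi$ is therefore at most $e^Nk_1^{-n}$ in modulus. For $n\le N$ this coefficient equals $i^n\mathbb EX^n/n!$.

For real $|k|\le k_0$, the function $\chi$ thus differs from the common Taylor polynomial of degree $N-1$ by at most $|k|^N\mathbb EX^N/N!\le e^{-2N}$. For $\chi'$, the corresponding error is at most $Ne^{-2N}$. Summing the tail of the Taylor series gives the same bounds, up to a constant, for $\psi$ and $\psi'$. Hence
$$|\chi-\psi|+|\chi'-\psi'|\le Ce^{-N}\qquad\text{on }[-k_0,k_0].\tag{17}$$

*Step 2: expansion of $\psi$.* Let $|\operatorname{Im}k|\le1$ and $\varrho=\alpha/(1+\sqrt J+|k|)$. The bound (16) holds for $M=J+1$ on the disc $|z|\le\varrho$, so
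$$|e^{-k^2/2}P_j(ik)|\le Ce^{-|k|^2/4}\varrho^{-j},\qquad j<J.\tag{18}$$

Suppose first that $|k|\le k_0+1$ and $\sigma\le\varrho/2$. Then $J+1\le N$, and Cauchy's estimate gives
$$|e^{S_{J+1}(k,\sigma)}-\chi_J(k)|\le Ce^{-|k|^2/4}(\sigma/\varrho)^J .$$
By (12), $|S_N-S_{J+1}|\le2(C_0|k|)^{J+2}\sigma^J$ at $z=\sigma$. Together with (16), this yields
$$|\psi-\chi_J|\le(C\sigma/\varrho)^J(1+|k|^2)e^{-|k|^2/4}.\tag{19}$$
If $|k|\le k_0+1$ and $\sigma>\varrho/2$, then (19) follows directly from (16), (18) and the triangle inequality. If $|k|\ge k_0-1$, then $\sigma/\varrho\ge c$, and (18) shows that $|\chi_J|$ itself is bounded by the right side of (19).

That right side is at most $(C\sigma\sqrt J)^Je^{-|k|^2/8}$. Cauchy's estimate on unit discs gives the same bounds for the $k$-derivatives on the real axis, with $1/16$ in place of $1/8$.

*Step 3: $\chi$ is small for real $|k|\ge k_0$.* Put $v=\sqrt8\,\sigma|k|$, so that $v\ge c$, and let $\Pi=\prod_j(1+v^2e^{2\gamma a_j})^{-1/2}$. Represent $Y$ as $\sum_jE_je^{\gamma a_j}$ and condition on the Airy points. Then
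$$\big|\mathbb E[e^{ivY}\mid a]\big|=\Pi,\qquad\big|\mathbb E[We^{ivY}\mid a]\big|\le\mathbb E[W\mid a]\,\Pi .$$
Since $\mathbb EW^2\le C$, it follows that $|\chi|+|\chi'|\le C\sigma^{-1}(\mathbb E\Pi^2)^{1/2}$.

Apply (5), keeping only $a\ge-(1+\log_+v)/\gamma$, where $ve^{\gamma a}\ge c$. Since $\gamma^{-3/2}$ is a constant multiple of $\sigma^{-2}$, we obtain
$$\mathbb E\Pi^2\le\exp\big(-c\sigma^{-2}(1+\log_+v)^{3/2}\big).$$
Therefore
$$\int_{|k|\ge k_0}(|\chi|+|\chi'|)\,dk\le Ce^{-c/\sigma^2}.\tag{20}$$

*Step 4: inversion.* For every $J\ge1$ we have $e^{-c/\sigma^2}\le(C\sigma\sqrt J)^J$. The difference $\Delta=\chi-\chi_J$ vanishes at $0$, so $|\Delta(k)/k|\le\sup_{[-1,1]}|\Delta'|$ for $|k|\le1$. Steps 1–3 thus give
$$\int_{\mathbb R}\big(|\Delta|+|\Delta'|+|\Delta/k|\big)\,dk\le(C\sigma\sqrt J)^J .$$
Let $p_X$ be the density of $X$. By Fourier inversion, both $|\mathrm{Prob}(X<y)-\Phi_J(y)|$ and $(1+|y|)\,|p_X(y)-\Phi_J'(y)|$ obey a bound of the same form. Finally, $f_t(x)=e^{\sigma x}p_X(y)$ and $e^{\sigma x}=1+\sigma y$. This proves (3). ∎

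The cost of this expansion is small. To evaluate $\Phi_J$ and $\Phi_J'$, one needs at most $J$ Taylor coefficients of each $\beta_n$ with $n\le J+1$. By (11), each coefficient costs $O(J^2)$ operations. Writing $S_\infty+k^2/2=\sum_{m\ge1}z^ms_m(ik)$, one has
$$jP_j=\sum_{m=1}^jm\,s_mP_{j-m}.$$
The derivatives of $\Phi$ follow from the Hermite recursion. The total is $O(J^4)$ operations.

### C. Oscillations of $g_t$

*Proof of Theorem 3.* Let $t\le1$. By (10), $\int\rho\,e^{\gamma a}=e^{t/24}/\tau\ge1/\tau$ and $\int\rho\,e^{2\gamma a}=e^{t/3}/(2^{3/2}\tau)\le1/\tau$. Hence (4) and (5) give $\mathbb Ee^{-uY}\le e^{-(u-u^2)/\tau}$. Markov's inequality with $u=1/4$ yields
$$\mathrm{Prob}(W\le\tfrac12)\le e^{-1/(16\tau)}.$$

We may assume that $G=\int|g_t|$ is finite. By (2), the function $\Psi(v)=\mathrm{Prob}(\log W<v)$ extends analytically to $|\operatorname{Im}v|<\pi/2$, with $|\Psi|\le1+G$ there. On the ray $v\le-1$ we have $\Psi\le e^{-1/(16\tau)}$. On the other hand, $\Psi(1)\ge1-\mathbb EW/e\ge1/2$.

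Let $\mu\in(0,1)$ be the harmonic measure of this ray in the slit strip, seen from $v=1$. It is an absolute constant. The two-constants theorem gives
$$\tfrac12\le e^{-\mu/(16\tau)}(1+G)^{1-\mu},$$
which proves the claim. ∎

## IV. Intermediate and long time behavior

We recover $F_t$ from $q$ by Laplace inversion along a hyperbola, following [23,24]. This replaces (2).

For $\operatorname{Re}w>0$, the Laplace transform of $y\mapsto\mathrm{Prob}(Y<ye^{\gamma x})$ is $w^{-1}q(x-\gamma^{-1}\log w)$. By Lemma 1, the factor $q$ is bounded in the sector $|\arg w|\le3\pi/4$. The Bromwich contour at $y=1$ may therefore be bent to
$$w(v)=1-\sin(\pi/6-iv),\qquad v\in\mathbb R.$$
Differentiating under the integral, we get for $m=0,1$
$$F_t^{(m)}(x)=\frac1{2\pi}\int_{\mathbb R}dv\;e^{w(v)}\,\frac{\cos(\pi/6-iv)}{w(v)}\;q^{(m)}\big(x-\gamma^{-1}\log w(v)\big).\tag{21}$$

For $v=v_1+iv_2$ with $|v_2|\le\pi/12$, put $\varphi=\pi/6+v_2$. Then $\operatorname{Re}w=1-\sin\varphi\cosh v_1$ and $|w|=\cosh v_1-\sin\varphi$. It follows that
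$$\tfrac14\le|w|\le e^{|v_1|},\qquad|\arg w|\le\tfrac{3\pi}4,\qquad|w'/w|\le3,\qquad|e^w|\le\exp\big(1-\tfrac18e^{|v_1|}\big).\tag{22}$$

**Lemma 4.** *Let $R\ge\Gamma$, $L\ge\max(R^{3/2},2)$ and $x\ge-R$. Then $F_t(x)$ and $F_t'(x)$ can be computed with error at most $e^{-L}$ from $O(L\log L)$ determinants $q_n$ and their derivatives, with*
$$n=O\big((RL)^{3/2}\log^{15/4}L\big).$$

*Proof.* By Lemma 1 and (22), the integrand in (21) is analytic for $|v_2|\le\pi/12$ and bounded there by $C\exp(CL-e^{|v_1|}/8)$.

Apply the trapezoidal rule with step $\nu=1/(C_1L)$. By Poisson summation, its error is at most $Ce^{CL-\pi^2/(6\nu)}$. Discarding the nodes with $|v|>V=\log(16C_1L)$ costs at most $Ce^{CL-C_1L}$. For a large absolute constant $C_1$, the two errors together are below $e^{-L}/2$. There remain $O(L\log L)$ nodes, and the absolute values of their weights have a bounded sum.

At these nodes, $s=x-\gamma^{-1}\log w$ satisfies $|\operatorname{Im}s|\le3\pi/(4\gamma)$ and $\operatorname{Re}s\ge-R_1$, where $R_1=R(1+V)$. Apply Lemma 2 with $R_1$ in place of $R$ and
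$$\Lambda=C_2\big(L+R_1^{3/2}\big)=O\big(L\log^{3/2}L\big).$$
For large $C_2$, replacing $q$ by $q_n$ adds an error of at most $e^{-L}/2$. The matrix size is $O((R_1\Lambda)^{3/2})$, as claimed. ∎

For $t\ge1$ and $x$ bounded below, $R$ is a constant. Matrices of size $L^{3/2}$, up to logarithms, then suffice however large $t$ is. As $t\to\infty$, the factor $\gamma\sin(\pi(z+z')/\gamma)$ in (6) tends to $\pi(z+z')$, and $q_n$ becomes an approximation of the Tracy-Widom distribution function with the same error bound.

*Proof of Theorem 1.* We may assume that $L$ exceeds a large absolute constant. Fix a small absolute constant $c_0$.

If $t\le c_0/L^2$, use Theorem 2 with $J=\lceil L\rceil$. For $c_0$ small enough, $C\sigma\sqrt J\le e^{-1}$ in (3). The error is then at most $e^{-L}$, and the cost is $O(L^4)$.

If $t>c_0/L^2$, then $\Gamma\le CL^{2/3}$. For $t\le1$, the passage from $\xi_t$ to $\zeta_t$ in (1) multiplies the density by $\sigma/\gamma\le CL^{1/6}$. It therefore suffices to compute $F_t(x)$ and $F_t'(x)$ with error $e^{-2L}$ for every $x$. Put $R=C_3L^{2/3}$, with $C_3$ a large absolute constant.

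* If $x<-R$, then $\operatorname{Re}s\le x+\gamma^{-1}\log4\le-R/2$ along the contour in (21). Lemma 1 gives $F_t(x)+F_t'(x)\le C\exp(CL-cC_3^{3/2}L)\le e^{-2L}$. The algorithm returns $0$ for both.
* If $x\ge-R$, apply Lemma 4 with $\max(2L,R^{3/2})$ in place of $L$. Then $n=O(L^{5/2}\log^{15/4}L)$. Each determinant costs $O(n^3)$ operations, and so does its derivative, by Jacobi's formula. The total is $O(L^{17/2}\log^{49/4}L)$, which is $O(L^9)$. ∎

We remark that the operation count does not conceal a working precision that diverges with $t$ or $1/t$. In the determinant branch, the matrix entries and their $s$-derivatives are polynomially bounded in $L$ by (7). Rounding them to $p$ bits changes the result by at most $2^{-p}e^{\mathrm{poly}(L)}$, and the rounded determinants can be computed exactly in polynomial time. In the short time branch, the coefficients of the $P_j$ are generated from positive numbers without subtractions, and they have size at most $e^{\mathrm{poly}(L)}$. A number of bits polynomial in $L$ thus suffices in both branches.

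## V. Conclusions

The sharp wedge height distribution can be evaluated over the whole crossover from Gaussian to Tracy-Widom statistics, with a guaranteed error and at a cost polynomial in the number of digits. Two scales match to make this possible. The short time expansion delivers of order $t^{-1/2}$ digits, and it falls short of the requested accuracy only once $t^{-1/2}$ is itself at most of order $L$. From that point on, determinants of size polynomial in $L$ suffice. The tails are covered as well: a density of size $f$ is obtained with relative error $\varepsilon$ by taking $L=\log(1/(\varepsilon f))$.

We have not implemented the algorithm, evaluated its absolute constants, or tried to optimize the exponent 9. The matrices built from (6) are Hankel matrices up to diagonal factors, which should allow a faster evaluation. Equations of KP type are also available for half-Brownian and Brownian initial data [20,14], and it would be of interest to extend the method to these cases.
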